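\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\op}[1]{\textsc{#1}}
\newcommand{\OO}{\mathcal O}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\size}{\operatorname{size}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Mergeable Trees with Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Mergeable Tree data structure maintains a heap-ordered forest in which arcs can be cut and any two root paths can be merged. When every tree is a path, this is the Mergeable Dictionary, for which Iacono and \"Ozkan obtained the optimal amortized time $\OO(\log n)$. They conjectured the same bound for arbitrary trees, where the best known bound for merging has remained $\OO(\log^2 n)$. We give a deterministic, linear-space structure that performs every operation in $\OO(\log n+\log\ell\,\log\log n)$ amortized time, where $\ell$ is the number of leaves in the trees involved. This is $\OO(\log n\log\log n)$ for all forests. It is the optimal $\OO(\log n)$ for trees with up to $n^{\OO(1/\log\log n)}$ leaves, the Mergeable Dictionary being the case of one leaf per tree. Keys may arrive online and are only compared.
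\end{abstract}

\section{Introduction}

Consider a forest of rooted trees whose nodes are distinct keys from a totally ordered set, each node being greater than its parent. A node counts as its own ancestor and descendant. The forest starts empty and is subject to the following operations.

\begin{itemize}
\item $\op{Insert}(v)$: Creates a one-node tree with the new key $v$.
\item $\op{Search}(v,k)$: Returns the largest ancestor of $v$ that is at most $k$ and the smallest one that exceeds $k$, where these exist. \op{Parent} and \op{Root} are special cases.
\item $\op{Nca}(v,w)$: Returns the nearest common ancestor of $v$ and $w$, if there is one.
\item $\op{Cut}(v)$: Removes the arc from $v$ to its parent.
\item $\op{Merge}(v,w)$: Rearranges the ancestors of $v$ and the ancestors of $w$ into a single path in key order. Every other node keeps its parent.
\end{itemize}

This is the \emph{Mergeable Trees} problem of Georgiadis, Kaplan, Shafrir, Tarjan and Werneck~\cite{GKSTW}. Linking a root below a smaller node is a \op{Merge}, and deleting a leaf is a \op{Cut} after which the leaf is ignored.

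Let $n$ be the number of insertions, and let $\ell$ be the number of leaves in the trees that contain the arguments of an operation. We support every operation in amortized time
\[
\OO(\log n+\log\ell\,\log\log n)
\]
(Theorem~\ref{thm:main}). The model is a word RAM with $\Theta(\log n)$-bit words, in which keys can only be compared. Logarithms are in base $2$.

\subsection{High-Level Description}

Two known tools each solve half of the problem. If sorted sets are stored as binary tries of height $H=\OO(\log n)$, then merging them takes $\OO(H)$ amortized time. If a forest is divided into paths as in link-cut trees, then any root path can be assembled with $\OO(\log n)$ amortized splits and joins of paths. However, a split or join of a trie takes $\Theta(H)$ time, so the combination costs $\OO(\log^2 n)$.

We store a trie in a form that is already split at one element $x$. The subtries that hang to the left of the search path of $x$ go in one list, and those that hang to the right go in another. Each hanging subtrie is stored in the same way. The left list depends only on the elements below $x$ and the right list only on those above it. Splitting at $x$ therefore takes constant time, as does joining two sets that meet at $x$. To make sets meet in this way, each path also stores a copy of the node from which it hangs.

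The remaining cost is that of changing the distinguished element. This takes a number of \emph{switches}, each of which cuts and concatenates lists of length at most $H$ in $\OO(\log H)$ time. Any one trie may need $H$ switches. We weight the elements by the number of leaves below them in the forest, and show that the amortized number of switches over \emph{all} the tries on a root path telescopes to $\OO(\log\ell)$. Merging touches only the ends of lists, so it keeps its $\OO(H)$ bound.

Section~\ref{sec:warm} reviews merging with tries, and Section~\ref{sec:tries} gives our representation of them. Section~\ref{sec:ds} describes the data structure and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:online} handles keys that arrive online.

\subsection{Relationship to Existing Work}

\subsubsection{Mergeable Dictionaries}

A Mergeable Dictionary maintains sorted sets under search, split, and merges of arbitrarily interleaved sets. Farach and Thorup~\cite{FT} obtained $\OO(\log^2 n)$ amortized time, and Iacono and \"Ozkan~\cite{IO} reduced this to $\OO(\log n)$ with biased skip lists. As observed by Lai~\cite{Lai}, the cell-probe bounds of P\u{a}tra\c{s}cu and Demaine~\cite{PD} show that $\Omega(\log n)$ is necessary. Karczmarz~\cite{K} gave a much simpler solution based on tries and extended it to dynamic universes. Bille, Ettienne and G{\o}rtz~\cite{BEG} added shifts of integer keys, which we do not consider. All of these structures store sets, that is, trees with one leaf.

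\subsubsection{Mergeable Trees}

Georgiadis et al.~\cite{GKSTW} perform \op{Merge} in $\OO(\log^2 n)$ amortized time and the other operations in $\OO(\log n)$ time. They achieve $\OO(\log n)$ for all operations if \op{Cut} is forbidden. Iacono and \"Ozkan~\cite[Section~1.2.2]{IO} conjectured that $\OO(\log n)$ is possible with \op{Cut} as well. We know of no earlier $o(\log^2 n)$ bound for that problem.

\subsubsection{Techniques}

Section~\ref{sec:warm} is the argument of Karczmarz~\cite{K}, restated for forests. Solid paths, splicing and exposing are due to Sleator and Tarjan~\cite{ST}. Keeping the preferred paths of a shallow tree in balanced trees of logarithmic size is the idea of Tango trees~\cite{DHIP}, and it is the source of the $\log\log n$ factor both there and here. The two sides of a heavy path are also treated separately in work on grammar-compressed strings~\cite{BLR}. Section~\ref{sec:online} uses the weight-balanced B-trees of Arge and Vitter~\cite{AV}, in the spirit of the dynamic universes of~\cite{K}. Our contribution is the representation that makes these tools compatible, and its analysis.

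\subsection{Future Work}

We do not prove the conjecture of Iacono and \"Ozkan in full. We prove it for trees with $n^{\OO(1/\log\log n)}$ leaves, and for other trees we miss it by a factor of at most $\OO(\log\log n)$. That factor also applies to our queries and cuts, which are cheaper in~\cite{GKSTW} at the price of slower merges. The factor comes entirely from the cost of a switch, so constant amortized time per switch would settle the conjecture.

\section{Merging with Tries and the $\OO(\log^2 n)$ Barrier}
\label{sec:warm}

We add a \emph{sentinel} $\bot$ that is smaller than every key, and regard it as the parent of every root. Until Section~\ref{sec:online} we assume that each node and the sentinel has a fixed integer \emph{label} in $[0,2^H)$, and that the labels are distinct and ordered like the keys.

\subsection{The Trie Merging Procedure}

For $0\le j\le H$, a \emph{$j$-interval} is a set of labels of the form $[a2^j,(a+1)2^j)$. Let $\lev(x,y)$ be the least $j$ such that $x$ and $y$ lie in the same $j$-interval.

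The \emph{trie} of a one-element set is a single vertex, called a \emph{tip}. The trie of a larger set $X$ has as its root a \emph{fork} of level $j=\lev(\min X,\max X)$. Its two subtries are the tries of the parts of $X$ in the two halves of the $j$-interval containing $X$. Levels decrease downward, so a tip has at most $H$ forks above it. We reserve the words node and leaf for the forest.

We use two primitives. \op{Open} removes the root fork of a trie and returns the two subtries. $\op{Close}(A,B,j)$ puts a new fork of level $j$ above $A$ and $B$.

Let $A$ and $B$ be the tries of two sets that have the same minimum and are otherwise disjoint. They are combined by the call $\op{Union}(A,B,H)$. In each call below, both arguments lie in one $j$-interval.

\medskip
\noindent\underline{$\op{Union}(A,B,j)$}:
\begin{enumerate}
\item If one argument is empty, return the other. Otherwise, if $j=0$, the arguments are two copies of the common minimum; return one and discard the other.
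\item Separate $A$ into its parts $A_0,A_1$ in the two halves of the interval. If the root of $A$ has level $j$, this is an \op{Open}. Otherwise $A$ lies in one half, and the label of any tip tells which. Separate $B$ likewise.
\item Let $C_i=\op{Union}(A_i,B_i,j-1)$ for $i=0,1$. If one $C_i$ is empty, return the other. Otherwise return $\op{Close}(C_0,C_1,j)$.
\end{enumerate}

Let $K$ be the number of intervals, over all $j$, that meet both sets. Exactly $K$ calls have two nonempty arguments, so \op{Union} performs $\OO(K)$ primitive steps.

\subsection{The Potential Function}

Let
\[
\Gamma=\sum_v \lev(v,\operatorname{parent}(v)),
\]
where the sum is over all nodes of the forest. \op{Insert} and \op{Cut} increase $\Gamma$ by at most $H$.

Consider $\op{Merge}(v,w)$. Let $u$ be the nearest common ancestor of $v$ and $w$, or $\bot$ if they are in different trees. Nothing changes if $u\in\{v,w\}$. Otherwise let $A$ and $B$ be the paths from $u$ down to $v$ and to $w$, both including $u$. The operation replaces their arcs by the arcs between consecutive elements of $A\cup B$.

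\begin{lemma}\label{lem:gamma}
The number of intervals that meet both $A$ and $B$ is $K=H+1-\Delta\Gamma$, where $\Delta\Gamma$ is the change in $\Gamma$ caused by the \op{Merge}.
\end{lemma}

\begin{proof}
For $X=\{x_0<\dots<x_k\}$, let $I(X)$ be the number of intervals that meet $X$. The element $x_0$ lies in $H+1$ intervals. For $i\ge1$, the $j$-interval of $x_i$ contains no earlier element exactly when $j<\lev(x_{i-1},x_i)$. Hence
\[
I(X)=H+1+\sum_{i=1}^k\lev(x_{i-1},x_i).
\]
Substitute this into $K=I(A)+I(B)-I(A\cup B)$.
\end{proof}

Thus \op{Union} takes $\OO(H)$ amortized steps once the tries of $A$ and $B$ are available. Producing those tries by the method of link-cut trees takes $\OO(\log n)$ splits and joins, at $\OO(H)$ time each. The next section provides the means to do this faster.

\section{Tries with Extended Operations}
\label{sec:tries}

Throughout, let $\lambda=\lceil\log(H+2)\rceil$. Every tip $x$ has a nonnegative integer weight $\wt(x)$, and the weight of a trie is the sum over its tips.

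\subsection{Lists}

An \emph{item} consists of a level in $\{1,\dots,H\}$, a pointer to a tip, and a weight. A \emph{list} holds items with distinct levels, which decrease from its top to its bottom.

\begin{lemma}\label{lem:lists}
Lists can be stored in linear space with the following amortized time bounds.
\begin{enumerate}
\item Reading the total weight, and reading, pushing or popping an item at either end: $\OO(1)$.
\item Finding the list that contains a given item, which is $d$ places from the nearer end: $\OO(\min(d+1,\lambda))$.
\item Detaching the items of level greater than $j$ as a new list, if there are $a$ of them: $\OO(\min(a+1,\lambda))$.
\item Placing a list of $a$ items on top of a list with lower levels: $\OO(\min(a+1,\lambda))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A list has a header, which stores its length and weight, and is kept in one of two forms. A \emph{short} list is a doubly linked list of at most $6\lambda$ items. A \emph{long} list consists of a doubly linked buffer of between $\lambda$ and $3\lambda$ items at each end, with the remaining items in a 2-3 tree. The tree has parent pointers, subtree counts and subtree weights. The end items and the root of the tree are linked with the header.

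To \emph{normalize} a list is to make it short if it has at most $4\lambda$ items, and otherwise long with $2\lambda$ items in each buffer. A 2-3 tree on at most $H$ items can be split or concatenated in $\OO(\lambda)$ time~\cite{AHU}, and $\OO(\lambda)$ items can be converted between a linked list and a tree in $\OO(\lambda)$ time. So a list can be turned into a single tree, or normalized, in $\OO(\lambda)$ time.

Pushes and pops act on the linked parts, and we normalize when a size bound is violated. This happens only after at least $\lambda$ pushes and pops since the list was created or last normalized, which proves~(1).

For~(2), an item in a linked part finds the header by walking in both directions at once, in $\OO(\min(d+1,\lambda))$ steps. An item in the tree has $d\ge\lambda$ and climbs to the root.

For~(3) and~(4), move items one at a time. If the task is unfinished after $\lambda$ moves, turn the lists into trees, finish by splitting and concatenating, and normalize the results.
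\end{proof}

From now on, time bounds are amortized in the sense of Lemma~\ref{lem:lists}.

\subsection{The Representation}

\paragraph{Definitions}
Every fork has one \emph{preferred} child. The \emph{chain} of a tip $x$ is the maximal path of preferred edges that ends at $x$. Each fork lies on exactly one chain. The \emph{handle} of a trie or subtrie is the tip whose chain contains its root.

\paragraph{Invariant}
Every tip $x$ has two lists, $L(x)$ and $R(x)$. Consider a fork of level $j$ on the chain of $x$, and let $T$ be the subtrie at its non-preferred child. The fork is represented by one item, which holds $j$, the handle of $T$, and the weight of $T$. We say that the item \emph{names} that handle. The item is in $L(x)$ if $T$ is the left subtrie and in $R(x)$ otherwise. Forks have no other record.

A tip is linked in both directions with its two lists, and with the item that names it. Only the handle of the whole trie is not named by an item. From the handle we can read the weight of the trie and the level of its root in constant time. The weight of the handle is not included in any item, so it can be changed in constant time.

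The following lemma is the reason for keeping the two lists apart.

\begin{lemma}\label{lem:unzip}
\leavevmode
\begin{enumerate}
\item Let $x$ be the handle of the trie of $X$. Then $L(x)$ with an empty right list represents the trie of $\{y\in X: y\le x\}$, and $R(x)$ with an empty left list represents the trie of $\{y\in X: y\ge x\}$.
\item Let $\max X=\min Y=x$, and let a copy of $x$ be the handle of each of the tries of $X$ and $Y$. Then the left list of the first copy and the right list of the second represent the trie of $X\cup Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le H$, let $X_j=\{y\in X:\lev(x,y)=j\}$. This is the part of $X$ in the half of the $j$-interval of $x$ that does not contain $x$. The trie of $X$ has a fork of level $j$ above $x$ exactly when $X_j$ is nonempty, and the subtrie hanging there is the trie of $X_j$. The set $X_j$ lies entirely on one side of $x$, and the side is determined by $x$ and $j$. So $L(x)$ describes exactly the nonempty sets $X_j$ below $x$, and $R(x)$ those above. Both claims follow.
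\end{proof}

\subsection{Operations}

\paragraph{Open and Close}
The root fork corresponds to the higher of the top items of the two lists of the handle, and \op{Open} pops that item. For \op{Close}, we choose which subtrie is preferred and push an item for the other onto the appropriate list of its handle. Both take $\OO(1)$ time.

It follows that a trie can be taken apart in linear time. It can also be built in linear time from its sorted tips, with one \op{Close} per fork. Indeed, the forks form the Cartesian tree of the values $\lev$ of consecutive tips. Each value takes constant time to compute~\cite{FW}, and the Cartesian tree takes linear time~\cite{GBT}.

\paragraph{Predecessor and successor}
To find the predecessor of a label $k$, descend toward $k$, separating halves as in \op{Union}. Remember the last nonempty left half that was passed over. If $k$ itself is not found, descend to the maximum of that half. Then undo the \op{Open} operations in reverse order, restoring the original preferences. This takes $\OO(H)$ time and leaves the trie and its chains unchanged. Successors are symmetric.

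\paragraph{Switch}
Let a tip $y$ be named by an item of level $j$ in a list of $x$. A switch changes the preferred child of the corresponding fork. We describe the case in which the item is in $R(x)$; the other is symmetric.

\medskip
\noindent\underline{$\op{Switch}(y)$}:
\begin{enumerate}
\item Find $x$ from the item that names $y$.
\item Detach the items of level greater than $j$ from $L(x)$ and $R(x)$, forming lists $L^+$ and $R^+$. Pop the item naming $y$, which is now on top of $R(x)$.
\item Push onto $L(y)$ an item of level $j$ for the subtrie that $x$ now represents. Place $L^+$ on top of $L(y)$ and $R^+$ on top of $R(y)$.
\item If an item named $x$ before the switch, let it name $y$ instead. Its level and weight stay correct.
\end{enumerate}

These steps transfer the switched fork and the forks above it on the chain of $x$ to the chain of $y$, so the invariant is preserved.

\paragraph{Access}
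$\op{Access}(y)$ repeats $\op{Switch}(y)$ until $y$ is the handle of the trie. It switches exactly those forks above $y$ whose preferred child leads away from $y$.

\begin{lemma}\label{lem:access}
An \op{Access} that makes $s$ switches takes $\OO(\min(H,(s+1)\lambda))$ time.
\end{lemma}

\begin{proof}
Suppose a switch transfers $a+1$ forks to the chain of $y$. By Lemma~\ref{lem:lists}, it takes $\OO(\min(a+1,\lambda))$ time. Different switches transfer different forks, and all of these are among the at most $H$ forks above $y$.
\end{proof}

\section{Our Data Structure}
\label{sec:ds}

Each arc of the forest is \emph{solid} or \emph{dashed}. A node has at most one solid child, and arcs to the sentinel are dashed. The solid arcs partition the nodes into \emph{solid paths}. A solid path whose top node is a root is called a \emph{root path}.

A solid path $P$ is stored as a trie with one tip for each of its nodes. The trie has one more tip, the \emph{anchor}, which is a copy of the parent of the top node of $P$. The anchor is always the leftmost tip. It reads its label from the original, to which it points.

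Each path has a record that points to its anchor and is linked in both directions with its current handle. Each node stores its number of children. There are at most $2n$ tips and at most one item per tip, so the space is $\OO(n)$.

\subsection{Weighting Scheme}

Between operations, exactly the leaves of the forest are \emph{marked}. During an operation every leaf is marked, and one other node may be. Let $\size(v)$ be the number of marked descendants of $v$, so that $\size(v)\ge1$. Anchors have weight $0$, and the tip of a node $v$ has weight
\[
\wt(v)=[v\text{ is marked}]+\sum_{c\text{ a dashed child of }v}\size(c).
\]
The weight $W(P)$ of the trie of a solid path $P$ is then the size of its top node.

Whenever we build a trie or run \op{Union}, the preferences are set by the following \emph{closing rule}. In $\op{Close}(A,B,j)$, the left subtrie $A$ is preferred if its handle is an anchor or its weight is at least that of $B$. Otherwise $B$ is preferred.

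\subsection{The \op{Expose} Operation}

The next three procedures change which arcs are solid, but do not change the forest. Lemma~\ref{lem:unzip} shows that they leave valid tries.

\medskip
\noindent\underline{$\op{Trim}(x)$} makes $x$ the bottom node of its solid path.
\begin{enumerate}
\item Perform $\op{Access}(x)$. Stop if $R(x)$ is empty.
\item Create a new anchor, a copy of $x$, and move $R(x)$ to it. It is the handle of a new solid path $S$, which consists of the nodes that were below $x$. Add $W(S)$ to $\wt(x)$.
\end{enumerate}

\noindent\underline{$\op{Splice}(P)$}, where the anchor $x'$ of $P$ is a copy of a node $x\ne\bot$, attaches $P$ to the path of $x$.
\begin{enumerate}
\item Perform $\op{Trim}(x)$ and $\op{Access}(x')$.
\item Subtract $W(P)$ from $\wt(x)$. Move $R(x')$ to $x$, and discard $x'$ and the record of $P$.
\end{enumerate}

\noindent\underline{$\op{Expose}(v)$} makes the ancestors of $v$ into one solid path, with $v$ as its handle.
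\begin{enumerate}
\item Perform $\op{Trim}(v)$.
\item While the path containing $v$ is not a root path, splice it.
\item Perform $\op{Access}(v)$.
\end{enumerate}

Neither \op{Trim} nor \op{Splice} changes the total weight of the path containing $x$, so no weight outside the tries involved needs updating. The same holds when we change a weight on a root path. In particular, to mark or unmark a node $x$, we expose it and change $\wt(x)$ by one.

\subsection{The \op{Insert}, \op{Search}, \op{Nca}, and \op{Cut} Operations}

$\op{Insert}(v)$ builds the trie of $\{\bot,v\}$, with $v$ marked.

$\op{Search}(v,k)$ exposes $v$ and performs a predecessor and a successor search in the root path. For now, $k$ is given as a label.

$\op{Nca}(v,w)$ exposes $v$ and reads its root by a successor search. It then does the same for $w$. If the roots differ, there is no common ancestor. Otherwise the root path consisted of the ancestors of $v$ when $\op{Expose}(w)$ began. The answer is therefore the node at which that \op{Expose} made its last splice, or $w$ if it made none.

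$\op{Cut}(v)$ first finds the parent $x$ of $v$, and stops if $x=\bot$. It marks $x$ if $v$ is its only child. It then performs $\op{Expose}(v)$ and $\op{Trim}(x)$, which leaves $v$ alone on a solid path. Finally, it subtracts $\size(v)$ from $\wt(x)$, decrements the child count of $x$, and replaces the trie of $\{x,v\}$ by that of $\{\bot,v\}$.

\subsection{The \op{Merge} Operation}

$\op{Merge}(v,w)$ has three phases.

\paragraph{Phase I: Isolating the paths}
Run $\op{Nca}(v,w)$. Let $u$ be the result, or $\bot$ if the trees differ. Stop if $u\in\{v,w\}$. If $u=\bot$, let $P$ and $Q$ be the two root paths just exposed. Otherwise, let $P$ be the path split off by the last splice of $\op{Expose}(w)$, and let $Q$ be the path split off by an additional $\op{Trim}(u)$. In both cases $P$ ends at $v$, $Q$ ends at $w$, and both anchors are copies of $u$.

\paragraph{Phase II: Merging the tries}
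Apply \op{Union} to the tries of $P$ and $Q$. The result is a single solid path anchored at $u$, as the definition of \op{Merge} requires. The nodes of $P$ and $Q$ keep their dashed children, whose sizes do not change. If $u\neq\bot$, two dashed children of $u$ are replaced by one of the same total size. Hence all weights remain correct.

\paragraph{Phase III: Updating the marks}
The node $u$ has lost a child and $\min(v,w)$ has gained one. No other child count has changed, and no new leaf has appeared. Update the two counts, and unmark $\min(v,w)$ if it was a leaf.

\section{Analysis of the Data Structure}
\label{sec:analysis}

Fix an operation, and let $\ell\ge1$ be the number of leaves in the trees it involves. Every trie that it touches has weight at most $\ell+1$.

\subsection{The New Potential Function}

A \emph{spine fork} is a fork above the anchor of its trie. A fork is \emph{bad} if either
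\begin{itemize}
\item it is a spine fork and prefers its right child, or
\item it is not a spine fork and its preferred subtrie is strictly lighter than its other subtrie.
\end{itemize}
Let
\[
\Psi=(\text{number of bad forks})+4\sum_P\log(2W(P)),
\qquad
\Phi=c\,(\Gamma+\lambda\Psi),
\]
where the sum is over the solid paths and $c$ is a sufficiently large constant. The potential $\Phi$ is nonnegative, and it is zero for the empty forest. The amortized cost of a step is its time plus the change in $\Phi$.

\begin{lemma}\label{lem:chain}
Let $x$ be the handle of the trie of a solid path of weight $W$. The number of bad forks on the chain of $x$ is at most
\[
1+\log\frac{W}{\max(\wt(x),1/2)}.
\]
If $x$ is the anchor, the number is zero.
\end{lemma}

\begin{proof}
Follow the chain down from the root. It leaves the spine the first time it goes right, so it contains at most one bad spine fork. At every other bad fork, the weight of the current subtrie drops by more than half. If $\wt(x)\ge1$, this happens at most $\log(W/\wt(x))$ times. If $\wt(x)=0$, at most $\log W$ such drops end at a positive weight, and at most one ends at zero. Finally, the chain of the anchor consists of spine forks that prefer their left children.
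\end{proof}

\begin{lemma}\label{lem:rule}
Suppose that all spine forks of a trie, or of a subtrie, are created bottom-up by the closing rule. Then none of its forks that are created by the rule is bad.
\end{lemma}

\begin{proof}
By induction, each subtrie that contains the anchor has the anchor as its handle when it is passed to \op{Close}. So every spine fork prefers its left child. At any other new fork neither subtrie contains the anchor, and the rule prefers a subtrie of maximum weight.
\end{proof}

\subsection{The Analysis of the \op{Expose} Operation}

We first bound the steps that occur only a constant number of times per operation.

\begin{lemma}\label{lem:single}
Each of the following takes $\OO(H)$ time and increases $\Psi$ by $\OO(\log(\ell+1))$: an \op{Access}, a \op{Trim}, and a change in the weight of the handle of a root path.
\end{lemma}

\begin{proof}
The time bound follows from Lemma~\ref{lem:access}. Let $x$ be the tip concerned. A fork that is not above $x$ keeps its preference and the weights of its subtries. It is also a spine fork afterwards exactly when it was one before. Thus it does not become bad.

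All other forks end up on the chain of $x$ or on the chain of a new anchor. By Lemma~\ref{lem:chain}, $\OO(\log(\ell+1))$ of them are bad. At most one term $\log(2W(P))$ is created or changed, and it is at most $\log(2\ell+2)$.
\end{proof}

A single \op{Expose} may contain many splices, so for these we need a bound that telescopes.

\begin{lemma}\label{lem:splice}
Consider $\op{Splice}(P)$, where $P$ hangs from a node $x$ of the solid path $Q$. Let $p=W(P)$ and $W=W(Q)$, and let $s$ be the total number of switches made. Then
\[
1+s+\Delta\Psi\le 8\log(W/p).
\]
\end{lemma}

\begin{proof}
Let $q$ be the total weight of the nodes of $Q$ below $x$, and let $\bar q=\max(q,1/2)$. If such nodes exist, then $q\ge1$. Before the splice $\wt(x)\ge p$, and hence $p+q\le W$. After it $\wt(x)\ge q$. Put
\[
D=\log(W/p)+\log(W/\bar q).
\]
Both terms are nonnegative. At least one of $p$ and $\bar q$ is at most $W/2$, so $D\ge1$.

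Call a fork \emph{involved} if it is above $x$ in $Q$ or above the anchor in $P$. Let $\beta$ be the number of involved forks that are bad before the splice.

\emph{Switches.} Every switch is at a different involved fork. A fork switched in $P$ is a spine fork that preferred its right child, so it was bad. Now consider a fork switched in $Q$ that was not bad. If it is a spine fork, then $x$ is in its right subtrie, and there is only one such fork. Otherwise its subtrie containing $x$ has at most half of its weight, and there are at most $\log(W/\wt(x))\le\log(W/p)$ such forks. Therefore
\[
s\le\beta+1+\log(W/p).
\]

\emph{Bad forks.} The subtries that hang from the involved forks are moved without change. The one that contains the anchor of $Q$ still does, and the others contain no anchor before or after. So each of their forks is bad afterwards exactly when it was bad before.

After the splice, the involved forks form the chain of $x$, in a trie of weight $W$, and the chain of the new anchor, if there is one. By Lemma~\ref{lem:chain}, at most $1+\log(W/\bar q)$ of them are bad. The change $\Delta b$ in the number of bad forks is thus at most $1+\log(W/\bar q)-\beta$, and
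\[
1+s+\Delta b\le 3+D\le 4D.
\]

\emph{Paths.} The term $\log(2p)$ disappears from the sum in $\Psi$, and the term for $Q$ is unchanged. The path split off below $x$ contributes $\log(2\bar q)$; this expression is zero if there is no such path. Hence
\[
1+s+\Delta\Psi\le 4D+4\log(\bar q/p)=8\log(W/p).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:expose}
The amortized cost of \op{Expose} is $\OO(H+\lambda\log(\ell+1))$.
\end{lemma}

\begin{proof}
The forest does not change, so neither does $\Gamma$. The first and last steps are covered by Lemma~\ref{lem:single}.

By Lemma~\ref{lem:access}, a splice with $s$ switches takes at most $c\lambda(1+s)$ time if $c$ is large enough. By Lemma~\ref{lem:splice}, its amortized cost is then at most $8c\lambda\log(W/p)$. The path that it produces has weight $W$ and is the argument of the next splice. The amortized costs of the splices therefore telescope to at most $8c\lambda\log(\ell+1)$.
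\end{proof}

\subsection{The Analysis of the \op{Insert}, \op{Search}, \op{Nca}, and \op{Cut} Operations}

\begin{thm}\label{thm:other}
With fixed labels, \op{Insert}, \op{Search}, \op{Nca} and \op{Cut} have amortized cost $\OO(H+\lambda\log(\ell+1))$.
\end{thm}

\begin{proof}
Each operation consists of a constant number of steps of the following kinds.
\begin{itemize}
\item Calls to \op{Expose}, bounded by Lemma~\ref{lem:expose}.
\item Steps bounded by Lemma~\ref{lem:single}.
\item Predecessor and successor searches, which take $\OO(H)$ time and leave $\Phi$ unchanged.
\item The creation of a trie with two tips, which increases $\Gamma$ by at most $H$ and $\Psi$ by $\OO(\log(\ell+1))$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Analysis of the \op{Merge} Operation}

Phase~II may change many arcs. It remains to show that doing so creates no debt for later switches.

\begin{lemma}\label{lem:union}
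Phase~II does not increase $\Psi$.
\end{lemma}

\begin{proof}
A fork that \op{Union} does not open lies in a subtrie that is returned intact because the other argument is empty. Such a subtrie does not contain an anchor, since the two anchors have the same label. Its forks are therefore off the spine both before and after, with unchanged preferences and weights, and none becomes bad.

In particular, all spine forks of the result are new. By Lemma~\ref{lem:rule}, no new fork is bad. Finally, $W(P),W(Q)\ge1$ gives
\[
\log\bigl(2(W(P)+W(Q))\bigr)\le\log(2W(P))+\log(2W(Q)).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:merge}
With fixed labels, \op{Merge} has amortized cost $\OO(H+\lambda\log(\ell+1))$.
\end{thm}

\begin{proof}
Phases~I and~III are covered by Lemmas~\ref{lem:single} and~\ref{lem:expose} and Theorem~\ref{thm:other}. \op{Open} and \op{Close} take constant time, so Phase~II takes at most $cK$ time if $c$ is large enough. By Lemmas~\ref{lem:gamma} and~\ref{lem:union}, its amortized cost is at most
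\[
cK+c\,\Delta\Gamma=c(H+1).\qedhere
\]
\end{proof}

\section{Keys That Arrive Online}
\label{sec:online}

We now remove the assumption of fixed labels. All keys are kept in an ordinary balanced search tree. This locates a new key in $\OO(\log n)$ time. It also converts the argument $k$ of a \op{Search} into the label of the largest stored key, or sentinel, that is at most $k$.

\subsection{The Labeling Scheme}

Suppose first that an upper bound $N$ on the number of insertions is known. Let $h=\lceil\log_4(N+1)\rceil$ and $H=4h$.

For $0\le j\le h$, we partition the sorted keys, including $\bot$, into consecutive \emph{$j$-blocks}. The $0$-blocks are singletons, and there is one $h$-block. For $j\geq1$, each $j$-block is a union of $(j-1)$-blocks, called its \emph{parts}. The label of a key has $h$ digits in base $16$. Its $j$th digit from the right is the index of its $(j-1)$-block among the parts of its $j$-block. A $j$-block is thus the set of keys whose labels lie in one $4j$-interval.

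A new key forms its own $0$-block and joins the other blocks of its predecessor. We relabel its $1$-block. Then, for $j=1,\dots,h-1$ in turn, if its $j$-block has more than $4^j$ keys, we split that block as evenly as its parts allow and relabel the enclosing $(j+1)$-block. The new key enters the forest after these steps.

\begin{lemma}\label{lem:blocks}
Every block has fewer than $16$ parts. Over the first $n$ insertions, the total size of the relabeled blocks is $\OO(nh)$.
\end{lemma}

\begin{proof}
When a $j$-block is split, it has $4^j+1$ keys and each part has at most $4^{j-1}$. Each of the two new blocks therefore has between $\frac38 4^j$ and $\frac34 4^j$ keys. So every $j$-block has at least $\frac38 4^j$ keys, unless it is the only $j$-block. The number of parts of a $j$-block is then at most $(4^j+1)/(\frac38 4^{j-1})<16$.

A $j$-block receives at least $\frac14 4^j$ insertions between its creation and its split, and the split relabels $\OO(4^j)$ keys. Each of the $h$ heights thus contributes $\OO(n)$.
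\end{proof}

\subsection{Repairing the Tries}

\begin{lemma}\label{lem:repair}
After a block $B$ is relabeled, the tries can be repaired at amortized cost $\OO(|B|)$.
\end{lemma}

\begin{proof}
Let $B$ be an $i$-block, and let $J=4i$. The relabeling preserves the order of the keys and keeps the labels of $B$ in the same $J$-interval. In each trie that meets $B$, the tips with keys in $B$ form a subtrie $T$, and the forks outside $T$ remain valid. If $T$ is just an anchor, nothing needs to be done. The remaining subtries have at most $2|B|$ tips in total, and each contains the tip of a node of $B$.

Scan the nodes of $B$. For each node whose subtrie $T$ has not yet been rebuilt, start at its tip and proceed as follows.
\begin{enumerate}
\item While the current tip is named by an item of level at most $J$, move to the tip whose list contains that item. This ends at the handle $x$ of $T$. Each item used, and every item below it in its list, represents a fork of $T$. By Lemma~\ref{lem:lists}(2), the climb takes $\OO(|T|)$ time.
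\item Pop the items of level at most $J$ from the bottoms of $L(x)$ and $R(x)$. Together with $x$, they represent $T$. Set aside what remains of the two lists.
\item Take $T$ apart and rebuild it with the new labels, using the closing rule. Let $x'$ be its new handle.
\item Move the items of $L(x')$ and $R(x')$, in order, to the bottoms of the lists set aside, and give those lists to $x'$. Redirect to $x'$ the item or path record that pointed to $x$ at the start.
\end{enumerate}
This takes $\OO(|T|)$ time. The new forks are not bad, by Lemma~\ref{lem:rule}. The other forks keep their preferences and the weights of their subtries. So $\Psi$ does not increase.

An arc can change its contribution to $\Gamma$ only if both of its ends are in $B$, and there are at most $|B|$ such arcs. If $i'$ is the least height of a block containing both ends, the contribution lies in $(4i'-4,4i']$. One relabeling raises $i'$ by at most one. Hence $\Gamma$ increases by at most $7|B|$.
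\end{proof}

Since $N$ is not known in advance, we double it whenever it is exceeded. We then recompute the blocks and rebuild the trie of every solid path, in $\OO(n\log n)$ time. Afterwards there are no bad forks, and $\Gamma\le nH$. The sum $\sum_P\log(2W(P))$ is unchanged and is $\OO(n\log n)$, while $\lambda$ has grown by at most a constant. So $\Phi$ increases by $\OO(n\log n)$. Over all doublings, this adds $\OO(\log n)$ per insertion.

We arrive at the main result.

\begin{thm}\label{thm:main}
There is a deterministic data structure that uses $\OO(n)$ space and executes any sequence of $m$ \op{Insert}, \op{Search}, \op{Nca}, \op{Cut} and \op{Merge} operations, $n\geq4$ of them insertions, in time
\[
\OO\Bigl(m\log n+\log\log n\sum_{i=1}^m\log\ell_i\Bigr).
\]
Here $\ell_i$ is the number of leaves in the trees involved in the $i$th operation. In particular, the time is always $\OO(m\log n\log\log n)$, and it is $\OO(m\log n)$ if every tree has $n^{\OO(1/\log\log n)}$ leaves.
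\end{thm}

\begin{proof}
At all times $H=\OO(\log n)$ and $\lambda=\OO(\log\log n)$. Theorems~\ref{thm:other} and~\ref{thm:merge} bound the amortized cost of the operations. Lemmas~\ref{lem:blocks} and~\ref{lem:repair}, together with the doubling argument, show that maintaining the labels adds $\OO(n\log n)$. The potential starts at zero and is never negative.
\end{proof}

The main theorem of~\cite{IO} is the case in which every tree has one leaf. Store each set as a path, and keep a pointer to its maximum at its root. The set containing an element is identified by \op{Root}. A predecessor search is a \op{Search} from the maximum, a split is a \op{Search} followed by a \op{Cut}, and a merge of two sets is a \op{Merge} of their maxima. Since the $\Omega(\log n)$ lower bound~\cite{PD,Lai} already holds in this case, the $\OO(m\log n)$ bound of Theorem~\ref{thm:main} is optimal.

\end{document}
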